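\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\renewcommand{\Pr}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\n}{\mathbf n}
\newcommand{\T}{\mathbb T}
\newcommand{\dist}{\operatorname{dist}}

\title{Harmonic measure for the smart kinetic walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The smart kinetic walk on the hexagonal lattice is a self-avoiding walk which follows an interface of critical percolation. We stop it on leaving a smooth domain dilated by a factor $N$ and find the term of order $1/N$ in the difference between its exit law and harmonic measure. We also obtain local asymptotics for its last step.

After averaging over rotations of the lattice, the correction is a positive constant times a density that depends on the domain only. This proves, for this walk, a conjecture of Kennedy (2016).
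\end{abstract}

\maketitle

\section{Introduction}

Consider the hexagonal lattice with edges of length one and a vertex at the origin. The \emph{smart kinetic walk} $\{S(k),k\ge0\}$ starts at $S(0)=0$. At each step it moves to a uniformly chosen neighbour among those that are unvisited and can be joined to infinity by unvisited vertices. The walk was introduced in \cite{KL,WT}. It traces an interface of critical percolation on the hexagons.

Let $D\ni0$ be a bounded simply connected domain with $C^\infty$ boundary and inward unit normal $\n$. Let $\omega(dx)=p(x)|dx|$ be its harmonic measure from $0$. Denote by $V_N$ the set of vertices in $ND$, and put
\[
\sigma_N:=\inf\{k\ge1: S(k)\notin V_N\}.
\]
Let $Z_N$ be the point of $\partial D$ nearest to $S(\sigma_N)/N$.

The law of $Z_N$ converges to $\omega$. This follows from the convergence of the walk to full-plane $\mathrm{SLE}_6$, which rests on Smirnov's theorem \cite{Sm}; see \cite{Ji}. On the basis of simulations, Kennedy \cite{Ke} conjectured a universal form for the next term. Write $\overline\E$ for the expectation when the lattice is first rotated about $0$ by a uniform angle. The conjecture states that
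\begin{equation}\label{eq:conj}
\lim_{N\to\infty}N\Big(\overline\E f(Z_N)-\int f\,d\omega\Big)=c_*\int_{\partial D}f(x)\rho_D(x)\,|dx|,
\end{equation}
where $c_*$ does not depend on $D$ and $\rho_D$ does not depend on the walk. Up to normalisation, $\rho_D=\partial_\n\widetilde p$, where $\widetilde p$ is the harmonic extension of $p$ to $D$. Kennedy proposes the same formula for two other walks and two other lattices. Further simulations of the smart kinetic walk are reported in \cite{Da}.

Jiang and Kennedy \cite{JK} proved \eqref{eq:conj} for the random walk whose steps are uniform in a disc, with $\partial D$ analytic and $f\in C^{2+\alpha}$. Wang, Xiang and Zou \cite{WXZ} treated general bounded rotationally invariant steps. For these walks the exit law solves a discrete Dirichlet problem, by the Markov property. The smart kinetic walk remembers its past, and we know of no earlier proof even of a bound $O(1/N)$ for it. The power-law rates obtained for percolation crossing probabilities in \cite{MNW,BCL} are too weak to detect a term of this order.

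In this paper we prove \eqref{eq:conj} for the smart kinetic walk, for the same test functions as in \cite{JK}. We also find the correction without averaging over rotations.

We identify edges with their midpoints and hexagons with their centres. An \emph{exit edge} of a set $V$ of vertices is an edge $a$ with exactly one endpoint in $V$. Let $\nu_a$ be its unit direction out of $V$, and put
\[
a^\pm:=a\pm\tfrac32\nu_a .
\]
These are the two hexagons at the ends of $a$. Colour the hexagons independently and uniformly in two colours, conditioned on different colours on the two sides of $a$. Let $Q(a,b)$ be the probability that the interface entering $V$ through $a$ first leaves $V$ through $b$.

Let $Y$ be the exit edge of $V_N$ used by the walk. Let $G$ be the Green function of $D$, normalised by $-\Delta G=\delta_0$ and extended smoothly across $\partial D$.

\begin{theorem}\label{thm:main}
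The following bounds hold uniformly in the orientation of the lattice.

If $u\in C^{2+\alpha}(\mathbb R^2)$, $0<\alpha<1$, is harmonic in $D$, then for some $\varepsilon>0$
\begin{equation}\label{eq:stop}
\E u(Y^+/N)=u(0)+O(N^{-1-\varepsilon}).
\end{equation}
Furthermore, with sums over the exit edges of $V_N$,
\begin{equation}\label{eq:tv}
\sum_a\Big|\Pr(Y=a)-\frac1{\sqrt3}\sum_bQ(a,b)\big[G(a^-/N)-G(b^+/N)\big]\Big|\le\frac CN .
\end{equation}
\end{theorem}

The local factor in \eqref{eq:tv} can be read off from a half-plane. Let $\n$ be a unit vector, $\nu$ one of the six directions of edges, and $0<t<-\nu\cdot\n$. Take an edge $a$ directed along $\nu$. Take the open half-plane with inward normal $\n$ for which the end of $a$ lies outside, at distance $t$. With $Q$ computed for the vertices of this half-plane, put
\[
\kappa(\n,\nu,t):=\frac1{\sqrt3}\sum_bQ(a,b)\,(a^--b^+)\cdot\n,
\]
\[
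\mu_\n(\nu,dt):=\frac2{3\sqrt3}\,\kappa(\n,\nu,t)\,\mathbf 1\{0<t<-\nu\cdot\n\}\,dt .
\]
The function $\kappa$ is bounded, since all points $a^-$ and $b^+$ lie within a bounded distance of the boundary line.

Call a direction \emph{rational} if it is parallel to a vector joining two hexagons. Call the orientation of the lattice \emph{generic} if the points of $\partial D$ with a rational tangent form a set of zero length. All but countably many orientations are generic. If $\partial D$ is analytic, all of them are.

\begin{theorem}\label{thm:local}
Let $T_N:=\dist(S(\sigma_N),N\partial D)$. If the orientation is generic, then $(Z_N,\nu_Y,T_N)$ converges in distribution to $\omega(dx)\,\mu_{\n(x)}(\nu,dt)$.
\end{theorem}

We can now state the first order correction. Define
\[
\mathbf c(\n):=\sum_\nu\int(t\n-\nu)\,\mu_\n(\nu,dt),\qquad
c_*:=\frac1{2\pi}\int_{|\n|=1}\mathbf c(\n)\cdot\n\,|d\n| .
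\]

\begin{theorem}\label{thm:kennedy}
Let $f\in C^{2+\alpha}(\partial D)$ and let $u$ be its harmonic extension to $D$. For every generic orientation,
\begin{equation}\label{eq:fixed}
\lim_{N\to\infty}N\Big(\E f(Z_N)-\int f\,d\omega\Big)=\int_{\partial D}\nabla u(x)\cdot\mathbf c(\n(x))\,\omega(dx).
\end{equation}
Moreover, $c_*>0$ and \eqref{eq:conj} holds.
\end{theorem}

\begin{proof}
By the Schauder estimates, $u$ extends to a $C^{2+\alpha}$ function on the plane. We have $Y^+=S(\sigma_N)+\nu_Y$ and $NZ_N=S(\sigma_N)+T_N\n(Z_N)$. Hence
\[
f(Z_N)-u(Y^+/N)=N^{-1}\nabla u(Z_N)\cdot\big(T_N\n(Z_N)-\nu_Y\big)+O(N^{-2}).
\]
Together with \eqref{eq:stop} and Theorem~\ref{thm:local}, this gives \eqref{eq:fixed}. It also shows that the expression under the limit is bounded uniformly in the orientation, so we may average \eqref{eq:fixed} over rotations.

A rotation by $\theta$ replaces $\mathbf c(\n)$ by $e^{i\theta}\mathbf c(e^{-i\theta}\n)$. The component of this vector along $\n$ has mean $c_*$. The tangential component has mean zero, because the lattice has an axis of symmetry. So the limit in \eqref{eq:conj} is $c_*\int p\,\partial_\n u\,|dx|$, which equals $c_*\int f\,\partial_\n\widetilde p\,|dx|$ by Green's identity.

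Finally, Theorem~\ref{thm:local} for a disc shows that $\mu_\n$ is a probability measure for almost every $\n$. Since $t-\nu\cdot\n>0$ almost surely under $\mu_\n$, we get $c_*>0$.
\end{proof}

The scheme of our proof comes from Denisov and Wachtel \cite{DW}, who studied the exit law from a triangle arising in the ruin problem for three gamblers. They extend the limiting harmonic function beyond the domain and write the error as a sum of local defects. The symmetry of the lattice then removes the leading Taylor terms of these defects. Their local theorem also has the shape of Theorem~\ref{thm:local}: a continuous density times a factor from a half-space.

Two ingredients allow us to use this scheme without the Markov property. The first is an exact Green formula, Proposition~\ref{prop:green}. In it the second order Taylor term does not vanish, but it is multiplied by a centrally symmetric combination of exit probabilities from neighbouring points. The second ingredient, Proposition~\ref{prop:reg}, says that at distance $R$ from the boundary such combinations are $O(R^{-\gamma})$ with $\gamma>1$.

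We work in the loop representation of Khristoforov and Smirnov \cite{KS} and adapt their proof of discrete holomorphicity to three disorders. An observable with two disorders appears in \cite{KSS}. The Green formula was suggested by differentiating the parafermionic relation of the $O(n)$ model \cite{DS} in $n$, although its proof below is direct. The passage from one large ratio of scales to all scales is in the spirit of \cite{AL}.

\begin{remark}
We do not prove \eqref{eq:conj} for indicator functions of arcs. Nor do we treat the smart kinetic walk on the square or triangular lattice, where we know no proof even of convergence to harmonic measure.
\end{remark}

Sections~\ref{sec:green} and~\ref{sec:reg} establish the two propositions. Theorems~\ref{thm:main} and~\ref{thm:local} are proved in Sections~\ref{sec:main} and~\ref{sec:local}. Positive constants $c,C$ may change from line to line, and $\tau:=e^{2\pi i/3}$.

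\section{A discrete Green formula}\label{sec:green}

\subsection{Loop representation}
Call a finite set $V$ of vertices \emph{simple} if $V$ and its complement are connected. Let $[V]$ be the union of the triangles of the dual lattice centred at the vertices of $V$. If $V$ is simple, every hexagon meets $V$ in consecutive vertices, and $[V]$ is a closed Jordan domain whose boundary passes through the exit edges.

From every vertex there is an edge making an angle at most $\pi/3$ with any given direction. Therefore $V_N$ is simple for large $N$. So is the set $B_r(o)$ of vertices at distance less than $r$ from a point $o$, for all $r\ge r_0$, where $r_0$ is a large absolute constant.

Let $V$ be simple, and cut in half every edge with an endpoint in $V$. A \emph{configuration} is a set of \emph{occupied} half-edges such that the two halves of each edge have the same state and each vertex of $V$ has even degree. Nothing is required at vertices outside $V$. A \emph{disorder} at an edge means that exactly one of its halves is occupied. A disorder at a vertex means that its degree is one. A configuration consists of disjoint loops and paths, and we call the paths \emph{strands}.

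Let $\Pr_x$ be the uniform law on configurations with one disorder, at $x$. Let $Y$ be the exit edge at which the strand from $x$ ends. We use two properties of these uniform laws.

\begin{itemize}
\item[(L1)] The constraints are linear equations over $\mathbb Z_2$. Once some half-edges have been explored, the others are uniform subject to the constraints. The number of ways to complete a configuration inside a connected set of vertices is the same for all data of the right total parity. In particular, the law of the configuration outside $B_r(o)$ is the same for a disorder at any edge inside $B_r(o)$, and for a disorder at $o$ if $o$ is a vertex.
\item[(L2)] Switching all sides of a hexagon preserves the law, unless this affects prescribed edges. Consequently, on a set of such hexagons in which every circuit crosses an even number of occupied edges, the occupied edges are the interfaces of an independent uniform colouring.
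\end{itemize}
A path of hexagons is \emph{monochrome} if it crosses no occupied edge.

Follow the strand from the origin under $\Pr_0$ in $V_N$. A step is possible exactly when an exit edge can still be reached through unvisited vertices. All possible steps have the same number of completions. So this strand is the smart kinetic walk stopped at time $\sigma_N$.

By (L2), $Q(a,b)$ is twice the probability that $a$ and $b$ are the ends of one strand when there is no disorder. Hence $Q$ is a symmetric stochastic matrix. For a function $f$ on exit edges put
\[
H(x):=\E_xf(Y).
\]
If the disorder is at an exit edge $a$, the strand starts outwards or inwards with equal probabilities. Therefore
\begin{equation}\label{eq:Hexit}
H(a)=\tfrac12f(a)+\tfrac12Qf(a).
\end{equation}

\subsection{An identity on each hexagon}
Let $h$ be a hexagon with a vertex in $V$. Its \emph{sides} are its edges with an endpoint in $V$. Its \emph{spokes} are the remaining edges at those of its vertices that lie in $V$.

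\begin{lemma}\label{lem:hex}
We have
\[
\sum_{e\ \mathrm{side}}H(e)=\sum_{e\ \mathrm{spoke}}H(e)+\frac12\sum_{a}f(a),
\]
where the last sum is over the sides of $h$ that are exit edges.
\end{lemma}

\begin{proof}
Fix the states of all half-edges except those of the sides and the near halves of the spokes. Wherever the disorder is placed among the sides and spokes, the same partial configurations can be completed, each in exactly two ways. It suffices to prove the identity for the averages over these two completions.

Let $s_1,\dots,s_n$ be the spokes whose far half is occupied, in their order along $h$. If all vertices of $h$ lie in $V$, then $n$ is odd and we read indices modulo $n$. Otherwise two sides of $h$ are exit edges, and we call them $s_0$ and $s_{n+1}$.

If the disorder is at $s_j$, $1\le j\le n$, its strand starts away from $h$. The two completions join the other spokes along $h$ in the pairs
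\begin{gather*}
\dots,(s_{j-2},s_{j-1}),(s_{j+1},s_{j+2}),\dots\\
\text{and}\qquad\dots,(s_{j-3},s_{j-2}),(s_{j-1},s_{j+1}),(s_{j+2},s_{j+3}),\dots
\end{gather*}
Let $A_j$ and $A_j'$ be the corresponding values of $f(Y)$. If $h$ has exit sides, put also $A_0=f(s_0)$ and $A_{n+1}=f(s_{n+1})$.

Suppose now that the disorder is at a side, or at another spoke, between $s_j$ and $s_{j+1}$. Its strand runs along $h$ to $s_j$ in one completion and to $s_{j+1}$ in the other. The two values of $f(Y)$ are $A_j$ and $A_{j+1}$. Each such gap contains one more side than spokes, so the lemma reduces to
\begin{equation}\label{eq:AA}
\sum_{j=1}^nA_j=\sum_{j=1}^nA_j' .
\end{equation}

If the strand leaving through $s_j$ reaches an exit edge without returning to $h$, then $A_j=A_j'$. The other spokes are paired by arches outside $h$. Consider an arch from $s_i$ to $s_j$ which encloses $s_{i+1},\dots,s_{j-1}$. The enclosed spokes are paired among themselves, so $j-i$ is odd.

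In the configuration defining $A_i$, the strand follows the arch to $s_j$ and goes on to $s_{j+1}$. In the configuration defining $A_j'$, it follows the arch to $s_i$, and it can get away from the enclosed spokes only through the pair $(s_{j-1},s_{j+1})$. From $s_{j+1}$ onwards the two configurations agree. Hence $A_i=A_j'$, and by symmetry $A_j=A_i'$. This proves \eqref{eq:AA}.
\end{proof}

Let $g$ be a function on hexagons. For an edge $e$, let $h_1,h_2$ be the hexagons on its two sides and $h_3,h_4$ the hexagons at its ends. Put
\[
\Box g(e):=g(h_3)+g(h_4)-g(h_1)-g(h_2).
\]
Set $H^*:=Qf$ on exit edges and $H^*:=H$ on the other edges.

\begin{proposition}\label{prop:green}
For every simple $V$ and all $f$ and $g$,
\begin{equation}\label{eq:green}
\sum_af(a)\Big[g(a^-)-\sum_bQ(a,b)g(b^+)\Big]=-\sum_{v\in V}\sum_{e\ni v}H^*(e)\,\Box g(e).
\end{equation}
\end{proposition}

\begin{proof}
Multiply the identity of Lemma~\ref{lem:hex} by $g(h)$ and sum over $h$. An edge with both endpoints in $V$ is a spoke of $h_3,h_4$ and a side of $h_1,h_2$. An exit edge $a$ is a spoke of $a^-$ only, and a side of $h_1,h_2$. We obtain
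\begin{multline*}
\sum_{e\subset V}H(e)\Box g(e)+\sum_aH(a)\big[\Box g(a)-g(a^+)\big]\\
+\frac12\sum_af(a)\big[g(a^+)+g(a^-)-\Box g(a)\big]=0 .
\end{multline*}
Insert \eqref{eq:Hexit}, multiply by $2$ and use the symmetry of $Q$.
\end{proof}

For linear $g$ the proposition gives $\sum_bQ(a,b)\,b^+=a^-$ in every simple set. This explains the appearance of $Y^+$ in \eqref{eq:stop}.

\section{Local regularity of the exit law}\label{sec:reg}

In this section $o$ is a vertex or the centre of a hexagon. We take it as the origin and write $B_r=B_r(o)$. A \emph{rotation} is a non-trivial rotation about $o$ which preserves the lattice.

\begin{proposition}\label{prop:reg}
There exists $\gamma\in(1,2)$ with the following property. Let $V$ be simple, $r_0\le r\le R$ and $B_{2R}\subset V$. Let $\lambda_x$ be real numbers indexed by the edges inside $B_r$, and by $o$ if it is a vertex. Assume that $\sum\lambda_x=0$ and $\sum|\lambda_x|\le1$.

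Let $\Xi$ be the expected oscillation of $f$ over the exit edges of $V$ that are linked to $B_R$ by strands, for a disorder in $B_r$. Then, for every $\varepsilon>0$,
\begin{equation}\label{eq:reg1}
\Big|\sum_x\lambda_xH(x)\Big|\le C_\varepsilon(r/R)^{1-\varepsilon}\,\Xi .
\end{equation}
If the numbers $\lambda_x$ are invariant under a rotation, then
\begin{equation}\label{eq:reg2}
\Big|\sum_x\lambda_xH(x)\Big|\le C(r/R)^{\gamma}\,\Xi .
\end{equation}
\end{proposition}

\subsection{Arm estimates}
We use two known bounds for critical percolation on the hexagons in an annulus with radii $r_0\le r<R$; see \cite{KSZ} and \cite[Sections 3--5]{No}. The probability of a monochrome crossing is at most $C(r/R)^c$; this is the RSW bound. The probability of five disjoint monochrome crossings, not all of one colour, is at most $C(r/R)^2$.

\begin{lemma}\label{lem:arms}
Consider the uniform law on configurations without disorders in $B_R\setminus B_r$, given the parity of the number of occupied exit edges of $B_r$. The probability that at least two strands cross the annulus is at most $C(r/R)^c$. The probability that at least five do is at most $C(r/R)^2$.
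\end{lemma}

\begin{proof}
For even parity this follows from (L2). For odd parity we switch colours as in \cite{ADA}. Inspect the exit edges of $B_r$ counterclockwise from a fixed one, and follow each strand that is found. Stop when a strand crosses the annulus.

Suppose that $k\ge3$ strands cross. They cut the annulus into $k$ sectors, each crossed by a monochrome path. The hexagons seen by the exploration lie in the two sectors next to the strand at which we stopped. They contain no circuit around $B_r$, so by (L2) this outcome of the exploration has the same probability for both parities. The unseen hexagons contain no such circuit either, so for both parities they are coloured independently.

Hence the probability of at least $k$ crossing strands is at most the probability of the following event in ordinary percolation: there are two crossings of opposite colours along an interface, and $k-2$ further disjoint crossings. Take $k=3$ and $k=5$.
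\end{proof}

\subsection{Three strands in an annulus}
An \emph{outer state} of radius $R$ is a system of disjoint curves lying outside $[B_R]$, in a Jordan domain that contains $[B_R]$. Their ends are some exit edges of $B_R$ and three points $u_0,u_1,u_2$, placed counterclockwise on the boundary of the domain. Indices are read modulo $3$. Given an outer state, we fill $B_R$ with a uniform configuration whose occupied exit edges are the prescribed ones. We write $\ell(z)=j$ if the strand from a disorder $z$ ends at $u_j$.

A \emph{hull} of radius $\rho$ is a simple set $K$ with $B_{r_0}\subset K\subset B_\rho$ and diameter at least $\rho/2$. Given also a hull, we fill only $B_R\setminus K$. All exit edges of $K$ are then vacant, except that a disorder at such an edge has its outer half occupied. Place two disorders $x,y$ at exit edges of $K$ and a third one at an edge $z$. Coinciding disorders cancel, and we regard them as linked to each other.

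Let $\mathcal T$ be the event that all three disorders are linked to the points $u_j$. On its complement exactly one point $u_j$ is linked to a disorder; call its index $j^*$. Put
\[
W(z;x,y):=\E[\tau^{\ell(z)};\mathcal T],\qquad J(z;x,y):=\E[\tau^{j^*};\mathcal T^c].
\]
We write $W^K$ when the hull has to be indicated.

\begin{lemma}\label{lem:annulus}
There are $c\in(0,1)$ and $C$ such that the following holds. Let $R/\rho\ge C$ be fixed and $\rho\to\infty$. Then, uniformly in the outer state, the hull $K$ and its exit edges $z,x,y$,
\[
|W^K(z;x,y)|\le C\rho/R+o(1),
\]
and, for a rotation $\mathsf R$ by an angle $\theta$,
\[
\big|W^{\mathsf RK}(\mathsf Rz;\mathsf Rx,\mathsf Ry)-e^{i\theta}W^K(z;x,y)\big|\le C(\rho/R)^{1+c}+o(1).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: discrete holomorphic functions.}
Let $F(z):=\E\tau^{\ell(z)}$, where $z$ is the only disorder and there is no hull. Let $U:=W+J$.

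We need two more functions, defined for $x\ne y$ on the universal cover of the region outside $[K]$. On $\mathcal T$ the lifts of the strands from $x$ and $y$ cut the cover into strips. Number the strips counterclockwise by consecutive integers, according to a fixed numbering of their bases on $\partial[K]$. Let $n=n(z)$ be the number of the strip containing $z$, and put
\[
W_\pm(z):=\E\big[e^{i\pi n/3}\,\tau^{\pm(\ell(z)-n)};\mathcal T\big].
\]

Let $z_0,z_1,z_2$ be the edges at a vertex $v$ in counterclockwise order, none of them an exit edge. We claim that
\begin{equation}\label{eq:holo}
\sum_k\tau^k\Phi(z_k)=0\qquad\text{for }\Phi=F,\ U,\ W_+,\ W_- .
\end{equation}
As in \cite{KS}, fix all half-edges except the three at $v$. This determines one configuration for each position $z_k$ of the disorder. One or three strands arrive at the edges $z_k$ from outside. If there is only one, or if two of the three are joined to each other, the three configurations have equal weights. Their contribution to \eqref{eq:holo} is then zero.

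Otherwise the three strands lead to distinct ends, and a disorder at $z_k$ is linked to the $k$th end. Up to exchanging $x$ and $y$ there are three cases.
\begin{itemize}
\item The ends are $u_0,u_1,u_2$. The weights in $F$ and $U$ are $\tau^j,\tau^{j+1},\tau^{j+2}$ in counterclockwise order. The weights in $W_\pm$ vanish.
\item The ends are $u_j,x,y$. All weights in $U$ equal $\tau^j$. The weights in $W_\pm$ vanish.
\item The ends are $u_j,u_{j+1},x$, and $y$ is linked to $u_{j+2}$. By planarity this is their counterclockwise order. The weights in $U$ are $\tau^j,\tau^{j+1},\tau^{j+2}$. From the first configuration to the second, $z$ passes to the next strip, so both $n$ and $\ell$ increase by one. The weights in $W_\pm$ are therefore proportional to $1,e^{i\pi/3},0$.
\end{itemize}
Since $1+\tau^2+\tau^4=1+\tau+\tau^2=1+\tau e^{i\pi/3}=0$, we obtain \eqref{eq:holo}. It says that discrete integrals of $\Phi$ along contractible dual contours vanish.

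\emph{Step 2: passage to the limit.}
Let $\varphi$ map $\{|\zeta|>1\}$ conformally onto the exterior of $[K]$, with $\varphi(\infty)=\infty$ and $\varphi'(\infty)>0$. Then $\varphi'(\infty)\asymp\rho$ and $|\varphi(\zeta)-\varphi'(\infty)\zeta|\le C\rho$. Choose $L\asymp R/\rho$ so that $cR\le|\varphi|\le R/2$ on $|\zeta|=L$. We label edges by their preimages under $\varphi$. The exit edges of $K$ then lie on the unit circle $\T$.

We use two classical estimates \cite{Po}. By Beurling's estimate, a curve in this region whose preimage has diameter $s\le1$ has diameter at least $cs^2\rho$. In particular the edges become dense in $1\le|\zeta|\le L$, and the exit edges become dense in $\T$. By Wolff's lemma, for $\zeta_0\in\T$ and $s'<s\le1/2$, the half-annulus $\varphi(\{s'<|\zeta-\zeta_0|<s\})$ contains a crosscut of length at most $C\rho/\sqrt{\log(s/s')}$ which separates its two curved sides.

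We claim that all our functions are asymptotically equicontinuous in the position of each disorder. Couple two nearby positions by switching a path between them. Suppose that this path is enclosed by an annulus, or by a half-annulus based on $\partial[K]$, which contains no disorder and is crossed by at most one strand. If only the moving disorder is enclosed, the links and the strip are the same in both configurations. If two or three disorders are enclosed, $\mathcal T$ fails in both and $j^*$ is the same. So the weights agree.

Away from $\T$, Lemma~\ref{lem:arms} provides such an annulus with probability close to one. Near $\zeta_0\in\T$ we use the half-annuli above. If two strands cross one of them, a monochrome path between these strands crosses it too. This path meets the short crosscut and has diameter at least $cs^2\rho$. By (L2) and RSW this is unlikely when $s'$ is small enough in terms of $s$. Take three nested half-annuli of this kind. One of them contains neither of the other two disorders, and the claim follows.

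Now take any sequence of outer states and hulls with $\rho\to\infty$. Along a subsequence $\varphi/\rho$ and $F(\rho\,\cdot)$ converge locally uniformly, and $W$ and $J$ converge to continuous functions on $\T^3$. For given $x\neq y$, along a further subsequence, $U$ and $W_\pm$ converge to continuous functions on $1\le|\zeta|\le L$ or on its cover. By \eqref{eq:holo} and Morera's theorem, the limits of $F$, $U$ and $W_\pm$ are holomorphic. We keep the same letters for all limits, and put $\beta:=F'(0)\varphi'(\infty)$. Since $|F|\le1$, we have $|\beta|\le C/L$.

For distinct $z,x,y\in\T$ choose arguments $\vartheta_1<\vartheta_2<\vartheta_3<\vartheta_1+2\pi$ of the three points, with $\vartheta_1$ belonging to $z$. Put
\[
w(z;x,y):=e^{i(\vartheta_1+\vartheta_2+\vartheta_3)/3}\big(|z-x|\,|z-y|\,|x-y|\big)^{1/3}.
\]
We shall prove that, for an absolute constant $I\ne0$,
\begin{equation}\label{eq:goal}
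W=I^{-1}\beta\,w+O(L^{-1-c})\quad\text{on }\T^3 .
\end{equation}
A rotation of the hull leaves $\beta$ unchanged and multiplies $w$ by $e^{i\theta}$. So \eqref{eq:goal} implies the lemma.

We first record that
\begin{equation}\label{eq:far}
|W_\pm|\le CL^{-c}\quad\text{and}\quad|U-F\circ\varphi|\le CL^{-c}\qquad\text{on }|\zeta|=L .
\end{equation}
Indeed, by (L1) the configuration outside $B_{2\rho}$ has the same law with and without the hull. By Lemma~\ref{lem:arms}, with probability $1-O(L^{-c})$ no strand crosses from $B_{2\rho}$ to distance $cR/2$. In that case $x$ is linked to $y$, and $\ell(z)$ does not depend on the configuration inside $B_{2\rho}$.

\emph{Step 3: reflection.}
Fix $x\ne y$ and write $\zeta=e^{i\vartheta}$. The cover becomes the strip $-\log L\le\operatorname{Im}\vartheta\le0$. Let $\dots<b_0<b_1<\dots$ be the real points over $x$ and $y$, numbered so that $(b_n,b_{n+1})$ is the base of the $n$th strip. Let
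\[
\Pi(\vartheta):=\Big(\sin\frac{\vartheta-b_0}2\,\sin\frac{b_1-\vartheta}2\Big)^{1/3}
\]
be the branch in the lower half-plane which is positive on $(b_0,b_1)$. On $(b_n,b_{n+1})$ we have $\Pi=e^{i\pi n/3}|\Pi|$, and hence
\[
W_+/\Pi=\tau^{-n}W/|\Pi|=\overline{W_-/\Pi}.
\]
By the Schwarz reflection principle, $\Psi:=W_+/\Pi$ extends to $|\operatorname{Im}\vartheta|\le\log L$, with $\Psi(\vartheta)=\overline{(W_-/\Pi)(\bar\vartheta)}$ in the upper half. The singularities at the points $b_n$ are $O(|\vartheta-b_n|^{-1/3})$, so they are removable.

A shift of $\vartheta$ by $2\pi$ increases $n$ by two. Thus $\Psi(\vartheta+2\pi)=\tau\Psi(\vartheta)$, and
\[
\Psi(\vartheta)=\sum_{k\in\mathbb Z}\psi_ke^{i(k+1/3)\vartheta}.
\]
On $\operatorname{Im}\vartheta=-\log L$ we have $|\Pi|\asymp L^{1/3}$. So \eqref{eq:far} gives $|\Psi|\le CL^{-1/3-c}$ on both boundary lines, and therefore $|\psi_k|\le CL^{-1/3-c-|k+1/3|}$. Since $|k+1/3|\ge2/3$ for $k\ne0$,
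\[
e^{-i\vartheta/3}\Psi(\vartheta)=\psi_0+O(L^{-1-c})\qquad\text{for real }\vartheta .
\]

On $(b_n,b_{n+1})$, the function $w$ equals $\tau^ne^{i\vartheta/3}|\Pi|$ times a factor of modulus $(4|x-y|)^{1/3}$ which depends only on $x$ and $y$. Hence $q:=W/w$ satisfies
\[
|q(z;x,y)-q(z';x,y)|\le CL^{-1-c}|x-y|^{-1/3}.
\]
Both $W$ and $w$ are symmetric in $x,y$. Both are multiplied by $\tau$ when the role of $z$ passes to the next of the three points counterclockwise. So $q$ is a symmetric function of three variables.

Starting from any triple, move $z$ to a point well separated from $x$ and $y$. A bounded number of further moves, each leaving a well separated pair in place, leads to a fixed reference triple. If $\Lambda$ is the value of $q$ at that triple, we conclude that
\begin{equation}\label{eq:shape}
|W(z;x,y)-\Lambda w(z;x,y)|\le CL^{-1-c}|z-x|^{1/3}.
\end{equation}

\emph{Step 4: the value of $\Lambda$.}
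For a continuous function $\Phi$ on $\T^3$, put
\[
\widetilde\Phi(t):=\iint\Phi(tx;x,y)\,\bar x\,dx\,dy,\qquad
\mathcal L\Phi:=\lim_{s\uparrow1}\sum_{k\ge1}s^k\widetilde\Phi_k ,
\]
whenever the limit exists. Here integrals are taken with respect to the uniform probability on $\T$, and $\widetilde\Phi_k$ is the coefficient of $t^k$ in the Fourier series of $\widetilde\Phi$. We compute $\mathcal L$ for each term of $U=W+J$.

The function $J$ is symmetric on $\T^3$. Hence $\widetilde J(t)=t\widetilde J(\bar t)$, that is, $\widetilde J_k=\widetilde J_{1-k}$. Also $J(x;x,y)$ does not depend on $x$, so $\widetilde J(1)=0$. Abel summation of the Fourier series at $t=1$ gives $2\mathcal LJ=\widetilde J(1)=0$.

The coefficient of $\zeta^k$ in the Laurent series of $U(\cdot;x,y)$ is $O(L^{-k})$ for $k\ge2$. By \eqref{eq:far}, the coefficient of $\zeta$ is within $O(L^{-1-c})$ of the corresponding coefficient of $F\circ\varphi$. The latter is $\beta+O(L^{-2})$, as one sees by expanding $F$ at $0$ and integrating over $|\zeta|=2$. Hence $\mathcal LU=\beta+O(L^{-1-c})$.

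If $|\widetilde\Phi(t)|\le C|t-1|^{1/3}$, then $\mathcal L\Phi=\int\widetilde\Phi(t)(t-1)^{-1}dt$ by dominated convergence. So \eqref{eq:shape} gives $\mathcal LW=\Lambda I+O(L^{-1-c})$, where $I:=\mathcal Lw$. We check in Appendix~\ref{app} that $I\ne0$.

Altogether $\Lambda=I^{-1}\beta+O(L^{-1-c})$, and \eqref{eq:goal} follows from \eqref{eq:shape}.
\end{proof}

\subsection{Contraction}
Call a function $m$ on outer states of radius $r$ \emph{admissible} if it has three properties. It depends only on which ends are paired. It vanishes when two of the points $u_j$ are paired. It is multiplied by $\tau$ when the indices of all the $u_j$ are increased by one.

Given an outer state of radius $R\ge2r$, fill $B_R\setminus B_r$ with a uniform configuration, with no condition on the exit edges of $B_r$. This produces a random outer state of radius $r$. Let $m_R$ be the expectation of $m$ at this state. The function $m_R$ is admissible, and it inherits any invariance of $m$ under a rotation. Moreover $\|m_R\|\le\|m\|$ in the supremum norm, and $(m_R)_{R'}=m_{R'}$ for $R'\ge2R$ by (L1).

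\begin{lemma}\label{lem:contr}
For admissible $m$ we have $\|m_R\|\le C_\varepsilon(r/R)^{1-\varepsilon}\|m\|$. There is $\gamma\in(1,2)$ such that $\|m_R\|\le C(r/R)^\gamma\|m\|$ whenever $m$ is also invariant under a rotation.
\end{lemma}

\begin{proof}
Let $\|m\|=1$ and $R=2^nr$. Put $\rho_i=2^ir$ for $0\le i\le n-n_0$, where $n_0$ is a constant so large that Lemma~\ref{lem:annulus} applies.

Follow each strand from an exit edge of $B_r$ until it returns to $B_r$ or reaches an exit edge of $B_{\rho_i}$. Let $K_i$ consist of $B_r$, the vertices visited, and all vertices that these separate from infinity. Reveal the configuration in $K_i\setminus B_r$, together with the exit edges of $B_r$. The set $K_i$ is a hull of radius $\rho_i$, and it is determined by what has been revealed. Its occupied exit edges, which we call tips, are exactly the ends of the strands that reached distance $\rho_i$. Their number is odd.

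Let $i^*$ be the first $i$ for which there are at most three tips. By Lemma~\ref{lem:arms}, $\Pr(i^*\ge i)\le C4^{-i}$.

Suppose that $i^*=i$. If there is one tip, then $m=0$. If there are three, choose one of them uniformly, call it $z$, and call the others $x,y$. The revealed configuration determines the outer state of radius $r$ apart from the links of the tips. Hence $m=\mathfrak m\,\tau^{\ell(z)}\mathbf 1_{\mathcal T}$, where $\mathfrak m$ depends only on $z$ and the revealed configuration, and $|\mathfrak m|\le1$. By (L1), the conditional expectation of $m$ is $\mathfrak m\,W^{K_i}(z;x,y)$. The first bound of Lemma~\ref{lem:annulus} now gives, for fixed $n$ and $r\to\infty$,
\[
\|m_R\|\le C\sum_{i\le n-n_0}4^{-i}2^{-(n-i)}+C4^{-n}+o(1)\le C2^{-n}+o(1).
\]

Assume next that $m$ is invariant under a rotation $\mathsf R$ by an angle $\theta$. By (L1), the law of the revealed configuration does not depend on the outer state and is invariant under $\mathsf R$. The variables $i^*$ and $\mathfrak m$ are invariant too. So we may replace $W^{K_i}(z;x,y)$ by its average over the powers of $\mathsf R$. The corresponding powers of $e^{i\theta}$ sum to zero. The second bound of Lemma~\ref{lem:annulus} then gives
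\[
\|m_R\|\le C\sum_{i\le n-n_0}4^{-i}2^{-(1+c)(n-i)}+C4^{-n}+o(1)\le C2^{-(1+c)n}+o(1).
\]

Put $\gamma=1+c/2$. Fix $n$ large enough. Then for all sufficiently large $r$ the two bounds are at most $2^{-(1-\varepsilon)n}$ and $2^{-\gamma n}$ respectively. Iterating them proves the lemma.
\end{proof}

\begin{proof}[Completion of the proof of Proposition~\ref{prop:reg}]
We may assume that $R\ge8r$. On outer states of radius $r$ define
\[
m:=\sum_x\lambda_x\E_x\tau^{\ell(x)} .
\]
Since $\sum\lambda_x=0$, this function is admissible, and $\|m\|\le1$. It has every rotational invariance of the numbers $\lambda_x$. By (L1), $m_\rho$ is given by the same formula for outer states of radius $\rho$.

Reveal the configuration of $V$ outside $B_{\rho_i}$, where now $\rho_i=2^{-i}R\ge2r$, for $i=0,1,\dots$ in turn. Its law does not depend on $x$. Stop at the first index $i^*$ for which at most three strands from exit edges of $V$ reach $B_{\rho_i}$. Given the configuration outside $B_R$, the probability that $i^*\ge i$ is at most $C4^{-i}$, by Lemma~\ref{lem:arms}.

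If one strand remains at time $i^*=i$, the conditional value of $\sum\lambda_xH(x)$ is zero. If three remain, from exit edges $u_0,u_1,u_2$, we have an outer state. The conditional value is then $\sum_jf(u_j)q_j$, where $q_j=\sum_x\lambda_x\Pr_x(\ell(x)=j)$. The $q_j$ are real and sum to zero, so $|q_j|\le|\sum_j\tau^jq_j|\le\|m_{\rho_i}\|$. If we never stop, we use the trivial bound by the oscillation of $f$. Therefore
\[
\Big|\sum_x\lambda_xH(x)\Big|\le C\,\Xi\Big(\sum_{i:\,\rho_i\ge2r}4^{-i}\|m_{\rho_i}\|+(r/R)^2\Big).
\]
Lemma~\ref{lem:contr} now gives \eqref{eq:reg1} and \eqref{eq:reg2}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Put $V=V_N$, $g(z)=G(z/N)$ and $u_N(z)=u(z/N)$. Within a bounded distance of $ND$ we have $|\nabla^kg(z)|\le C|z|^{-k}$ for $1\le k\le4$. Within a bounded distance of $N\partial D$,
\begin{equation}\label{eq:layer}
g=O(N^{-1}),\qquad\Delta g=O(N^{-3}),\qquad\Delta u_N=O(N^{-2-\alpha}).
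\end{equation}
For a hexagon $h$ put $d_h=1+\dist(h,N\partial D)$. There are $O(N)$ exit edges, and $O(N)$ hexagons with $d_h$ in any given interval of length one.

The right-hand side of \eqref{eq:green} equals $-\sum_h\Sigma_h(g)$, where
\[
\Sigma_h(g):=\frac13\sum_{v\in h\cap V}\sum_{e\ni v}H^*(e)\,\Box g(e).
\]
Let $\partial_e$ denote the derivative along the edge $e$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
\Box g(e)=3\partial_e^2g(e)-\tfrac34\Delta g(e)+O(\sup|\nabla^4g|),
\qquad\sum_{e\ni v}\partial_e^2=\tfrac32\Delta ,
\end{equation}
where the supremum is taken near $e$. Below, $d_0$ is a large constant.

\begin{lemma}\label{lem:contour}
We have
\[
\sum_a\big[u_N(a^+)g(a^-)-g(a^+)u_N(a^-)\big]=\sqrt3\,u(0)+O(N^{-1-\alpha}).
\]
\end{lemma}

\begin{proof}
The summand is odd in $\nu_a$, so it equals $3(g\,\partial_{\nu_a}u_N-u_N\partial_{\nu_a}g)(a)+O(N^{-2-\alpha})$. The point $a$ is the midpoint of a side of $[V]$, of length $\sqrt3$ and with outward normal $\nu_a$. By the midpoint rule the sum equals
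\[
\sqrt3\int_{\partial[V]}(g\,\partial_\nu u_N-u_N\partial_\nu g)\,|dz|+O(N^{-1-\alpha}).
\]
Now apply Green's identity in $[V]$. The set $[V]\setminus ND$ has area $O(N)$, and \eqref{eq:layer} holds there.
\end{proof}

\begin{lemma}\label{lem:consist}
We have $\sum_a\big|u_N(a^-)-\sum_bQ(a,b)u_N(b^+)\big|\le CN^{-\alpha}$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:green} to $u_N$ and an arbitrary $f$ with $|f|\le1$. If $d_h\le d_0$, then $\Sigma_h(u_N)=O(N^{-2})$. Otherwise
\[
\Sigma_h(u_N)=\sum_{v\in h}\sum_{e\ni v}\partial_e^2u_N(h)\,H(e)+O(N^{-2-\alpha}).
\]
The coefficients here are $O(N^{-2})$. They sum to zero by \eqref{eq:taylor}, and they are invariant under the rotation by $\pi$ about $h$. By \eqref{eq:reg2} with $R=d_h/3$, the double sum is $O(N^{-2}d_h^{-\gamma})$. Summing over $h$ gives $O(N^{-1}+N^{-\alpha})$. It remains to choose the signs of $f$.
\end{proof}

\begin{lemma}\label{lem:pole}
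If $|f|\le1$, then
\[
\sum_af(a)\Big[g(a^-)-\sum_bQ(a,b)g(b^+)\Big]=\sqrt3\,\E f(Y)+O(N^{-1}).
\]
If in addition $|f(a)-f(b)|\le|a-b|/N$, the error is $O(N^{-1-\varepsilon})$ for some $\varepsilon>0$.
\end{lemma}

\begin{proof}
For constant $f$ this follows from Lemma~\ref{lem:contour} with $u=1$. Subtracting a constant, we may therefore assume that $H(0)=\E f(Y)=0$ and $|f|\le2$. We must then bound $\sum_h\Sigma_h(g)$.

Put $\xi_h=1$ in the first case, and $\xi_h=(d_h/N)^c$ with a small $c>0$ in the second. In Proposition~\ref{prop:reg} with centre $h$ and $R=d_h/3$ we have $\Xi\le C\xi_h$. This is trivial in the first case. In the second, consider the part of $ND$ at distance between $Cd_h$ and $\sqrt{d_hN}$ from $h$. By (L2) and RSW, a strand crosses it with probability $O((d_h/N)^c)$. If none does, the oscillation in question is $O(\sqrt{d_h/N})$. For the same reason, when $d_h\le d_0$ the values of $H^*$ in $\Sigma_h$ differ from each other by $O(\xi_h)$.

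Choose $\eta\in(0,1/4)$ with $(1-\eta)\gamma>1$, and put $r=N^\eta$. We split the hexagons into three groups.

\emph{Hexagons with $d_h\le d_0$.} By \eqref{eq:layer} and \eqref{eq:taylor}, $\sum_{e\ni v}\Box g(e)=O(N^{-3})$. Hence $|\Sigma_h(g)|\le CN^{-3}+CN^{-2}\xi_h$.

\emph{Hexagons with $|h|\le r$.} Write $g=g_0+g_1$ with $g_0(z)=-\frac1{2\pi}\log|z|$. Since $\Box g_1=O(N^{-2})$, the function $g_1$ contributes $O(r^2N^{-2})$. The contribution of $g_0$ is a linear combination of the differences $H(e)-H(0)$. Its coefficients are invariant under the rotation by $2\pi/3$ about $0$, and their absolute values sum to $O(\log N)$. By \eqref{eq:reg2} it is $O((r/N)^\gamma\log N)$.

\emph{The remaining hexagons.} Expanding \eqref{eq:taylor} about $h$, we get
\[
\Sigma_h(g)=\sum_{v\in h}\sum_{e\ni v}H(e)\Big[\partial_e^2g(h)+(e-h)\cdot\nabla\partial_e^2g(h)+O(|h|^{-4})\Big].
\]
The first terms in the bracket sum to zero and are invariant under the rotation by $\pi$ about $h$, so \eqref{eq:reg2} applies to them. The second terms change sign under this rotation. They therefore sum to zero, and \eqref{eq:reg1} applies. For the last terms we use $|H(e)|=|H(e)-H(0)|\le C(|h|/N)^{1-\eta/2}$, which also follows from \eqref{eq:reg1}. Thus
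\[
|\Sigma_h(g)|\le C|h|^{-2}d_h^{-\gamma}\xi_h+C|h|^{-3}d_h^{-1+\eta/2}+C|h|^{-4}(|h|/N)^{1-\eta/2}.
\]
For every $h$, either $d_h\asymp N$ or $|h|\asymp N$. So the last two terms sum to $O(N^{-1-\eta/2})$ over $|h|>r$. The first term sums to $O(N^{-\gamma}\log N)$ over the hexagons with $d_h\asymp N$.

Collecting the three groups, we find that for some $\varepsilon>0$
\[
\Big|\sum_h\Sigma_h(g)\Big|\le CN^{-1-\varepsilon}+CN^{-2}\sum_hd_h^{-\gamma}\xi_h .
\]
Since $\gamma>1$, the last term is $O(N^{-1})$ in the first case. In the second case it is $O(N^{-1-c})$, provided that $c<\gamma-1$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
The first part of Lemma~\ref{lem:pole}, with a suitable choice of signs $f(a)$, is \eqref{eq:tv}.

Apply the second part to a constant multiple of $f(a)=u_N(a^+)$. By the symmetry of $Q$,
\[
\sqrt3\,\E u_N(Y^+)=\sum_a\Big[u_N(a^+)g(a^-)-g(a^+)\sum_bQ(a,b)u_N(b^+)\Big]+O(N^{-1-\varepsilon}).
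\]
Since $g(a^+)=O(N^{-1})$, Lemma~\ref{lem:consist} allows us to replace the inner sum by $u_N(a^-)$ at the cost $O(N^{-1-\alpha})$. Lemma~\ref{lem:contour} then gives \eqref{eq:stop}.
\end{proof}

\section{Proof of Theorem~\ref{thm:local}}\label{sec:local}

For an exit edge $a$ of $V_N$, let $x_a$ and $t_a$ be the values of $Z_N$ and $T_N$ on the event $\{Y=a\}$. Fix a continuous function $\phi(x,\nu,t)$ and put
\[
X_N(a):=\frac{\phi(x_a,\nu_a,t_a)}{\sqrt3}\sum_bQ(a,b)\big[g(a^-)-g(b^+)\big].
\]
By \eqref{eq:tv}, it suffices to show that
\begin{equation}\label{eq:avg}
\sum_aX_N(a)\to\int_{\partial D}\Phi(x)\,|dx|,\qquad
\Phi(x):=p(x)\sum_\nu\int\phi(x,\nu,t)\,\mu_{\n(x)}(\nu,dt).
\end{equation}
By \eqref{eq:layer}, the differences $g(a^-)-g(b^+)$ are uniformly $O(N^{-1})$.

Fix a large $k$. By RSW, the interface from $a$ reaches distance $k$ before its exit with probability $O(k^{-c})$. This holds both in $V_N$ and in a half-plane. If it does not reach this distance, then, because $\nabla G=p\,\n$ on $\partial D$,
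\[
g(a^-)-g(b^+)=N^{-1}p(x_a)\,(a^--b^+)\cdot\n(x_a)+O(k^2N^{-2}).
\]
Define $\kappa_k$ in the same way as $\kappa$, but count only the interfaces which stay within distance $k$ of $a$. Then $|\kappa-\kappa_k|\le Ck^{-c}$. For fixed $\n$ and $\nu$, the function $\kappa_k$ is a step function of $t$. It can jump only at the finitely many \emph{critical} values of $t$ for which the boundary line passes through a vertex within distance $k+2$ of $a$.

Fix a point $x\in\partial D$ whose tangent is not rational, and fix $l\ge1$. Let $\mathcal E_N(x,l)$ be the set of exit edges for which $x_a$ lies on the arc of length $l/N$ centred at $x$. As $N\to\infty$, the boundary $N\partial D$ is within $o(1)$ of its tangent line at $Nx$ on every bounded neighbourhood of $Nx$. Consider an edge near $Nx$ whose end has a depth, measured from the tangent line, at least $\varepsilon$ away from all critical values. For large $N$, the set $V_N$ and the tangent half-plane have the same vertices within distance $k+2$ of this edge.

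The ends of the edges with a given direction $\nu$ form a translate of the lattice of hexagons, which has density $2/(3\sqrt3)$. Count those that lie along a segment of length $l$ of the tangent line, with depth in a given interval of length $s$. By Weyl's equidistribution theorem their number is $\big(\frac{2s}{3\sqrt3}+o(1)\big)l$ as $l\to\infty$, uniformly in the position of the segment. In particular, the edges with depth within $\varepsilon$ of a critical value form a proportion $O(k^2\varepsilon)+o(1)$.

Letting in turn $N\to\infty$, $l\to\infty$, $\varepsilon\to0$ and $k\to\infty$, we obtain
\[
\lim_{l\to\infty}\limsup_{N\to\infty}\Big|\frac Nl\sum_{a\in\mathcal E_N(x,l)}X_N(a)-\Phi(x)\Big|=0 .
\]
For a generic orientation this holds for almost every $x$. The expression under the limits is bounded uniformly in $x$, $l$ and $N$. Moreover,
\[
\int_{\partial D}\frac Nl\sum_{a\in\mathcal E_N(x,l)}X_N(a)\,|dx|=\sum_aX_N(a).
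\]
Fatou's lemma and dominated convergence now give \eqref{eq:avg}. \qed

\appendix
\section{The integral $I$ is not zero}\label{app}

A rotation of all three arguments of $w$ by an angle $\theta$ multiplies $w$ by $e^{i\theta}$. Hence we may put $x=1$ in the definition of $I$, which gives
\[
I=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\frac{w(e^{is};1,e^{is'})}{e^{is}-1}\,ds\,ds',
\qquad e^{is}-1=2ie^{is/2}\sin\frac s2 .
\]
If $s<s'$, the ordered arguments in the definition of $w$ are $s,\ s',\ 2\pi$. The argument of $i$ times the integrand is then
\[
\frac{s'}3-\frac s6+\frac{2\pi}3\in\Big(\frac{2\pi}3,\frac{4\pi}3\Big).
\]
If $s>s'$, they are $s,\ 2\pi,\ s'+2\pi$, and the argument is
\[
\frac{s'}3-\frac s6+\frac{4\pi}3\in\Big(\pi,\frac{5\pi}3\Big).
\]
So the integrand takes values in a fixed open half-plane whose boundary passes through the origin. Therefore $I\neq0$.

\end{document}
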